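\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\by}{\boldsymbol{y}}

\title[Root parametrized equations without specialization]{The Galois groups of the root parametrized differential equations without specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be an algebraically closed field of characteristic zero. M.~Seiss found explicit linear differential equations in differential indeterminates $t_1,\dots,t_l$ whose Galois groups are $\mathrm{SL}_{l+1}(C)$, $\mathrm{SP}_{2l}(C)$, $\mathrm{SO}_{2l+1}(C)$, $\mathrm{SO}_{2l}(C)$ and $\mathrm{G}_2(C)$. We give a short proof of his theorem. The Picard--Vessiot field is written down as a function field of the group. It has no new constants as soon as $l+1$ constant matrices generate the Lie algebra, and we verify this by computing a few traces and commutators.
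\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $C$ is an algebraically closed field of characteristic zero and $F=C\langle t_1,\dots,t_l\rangle$ is the field of rational functions in $l$ differential indeterminates and their derivatives. The constructive inverse problem of differential Galois theory asks for explicit equations with a prescribed group. Over $C(z)$, C.~Mitschi and M.~Singer \cite{MS} solved it for connected groups. Over $F$, M.~Seiss obtained the following equations, with as many parameters as the rank of the group \cite[Theorem 0.2]{Seiss}.

\begin{theorem}[Seiss]\label{main}
In each of the following cases the differential Galois group of $L(y)=0$ over $F$ is $G(C)$.
\begin{enumerate}
\item $G=\mathrm{SL}_{l+1}$ and $L(y)=y^{(l+1)}-\sum_{i=1}^l t_iy^{(i-1)}$.
\item $G=\mathrm{SP}_{2l}$ and $L(y)=y^{(2l)}-\sum_{i=1}^l(-1)^{i-1}(t_iy^{(l-i)})^{(l-i)}$.
\item $G=\mathrm{SO}_{2l+1}$ and
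\[
L(y)=y^{(2l+1)}-\sum_{i=1}^l(-1)^{i-1}\bigl((t_iy^{(l+1-i)})^{(l-i)}+(t_iy^{(l-i)})^{(l+1-i)}\bigr).
\]
\item $G=\mathrm{SO}_{2l}$ with $l\ge3$ and
\begin{align*}
L(y)={}&y^{(2l)}-2\sum_{i=3}^l(-1)^i\bigl((t_iy^{(l-i)})^{(l+2-i)}+(t_iy^{(l+1-i)})^{(l+1-i)}\bigr)\\
&-(t_2y^{(l-2)}+t_1y)^{(l)}-\bigl((-1)^lt_1z_1+z_2\bigr)-\sum_{i=0}^{l-2}(t_2^{(l-2-i)}z_1)^{(i)}.
\end{align*}
Here $z_1=y^{(l)}-t_2y^{(l-2)}-t_1y$ and $z_2=(q'/q)P$, where $q=t_2^{(l-2)}+(-1)^lt_1$ and
\begin{align*}
P={}&y^{(2l-1)}-2\sum_{i=3}^l(-1)^i\bigl((t_iy^{(l-i)})^{(l+1-i)}+(t_iy^{(l+1-i)})^{(l-i)}\bigr)\\
&-(t_2y^{(l-2)}+t_1y)^{(l-1)}-\sum_{i=0}^{l-3}(t_2^{(l-3-i)}z_1)^{(i)}.
\end{align*}
\item $G=\mathrm{G}_2$, $l=2$ and
\[
L(y)=y^{(7)}-2t_2y'-2(t_2y)'-(t_1y^{(4)})'-(t_1y')^{(4)}+(t_1(t_1y')')'.
\]
\end{enumerate}
\end{theorem}

We have stated (4) as it is derived in \cite[Lemma 10.2]{Seiss}, where $l\geq 3$ is a standing assumption. In the introduction of that paper the derivative $t_2^{(l-2-i)}$ is misprinted as a power.

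The proof in \cite{Seiss} bounds the Galois group from below by specializing the parameters to polynomials in $z$. This needs a specialization theorem, which occupies four sections, and a variant of the equations of Mitschi and Singer. It also needs a gauge normal form based on B.~Kostant's results \cite{Kostant} and a determination of complementary roots in each type. The later constructions of these extensions through the Bruhat decomposition \cite{Seiss2,RS} start from the same normal form.

We use none of this. Each of the five equations comes from a system
\begin{equation}\label{system}
\by'=A\by,\qquad A=N+t_1B_1+\dots+t_lB_l,
\end{equation}
with constant matrices $N,B_1,\dots,B_l$ in the Lie algebra $\g$ of $G$. This system makes the function field of $G$ over $F$ a differential field. A constant of that field cannot involve the $t_i$ or their derivatives, because differentiation would raise its order. It is therefore a function on $G$ killed by the vector fields of $N,B_1,\dots,B_l$. So it suffices to check that these matrices generate $\g$.

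The ideas behind this argument have predecessors. L.~Juan \cite{Juan} obtained a Picard--Vessiot extension from the function field of $G$ in the case where $A$ is the general element of $\g$, with $\dim G$ parameters. Systems of the form \eqref{system} are the bilinear systems of control theory. To our knowledge, the description of their Galois group by the Lie algebra that the matrices generate goes back to M.~Fliess and C.~Reutenauer \cite{FR}. We have not been able to consult that text, and we prove the criterion in full (Proposition~\ref{criterion}) without claiming it as new. Our matrices are essentially those of \cite{Seiss} in other bases. They are normal forms in the sense of V.~Drinfeld and V.~Sokolov \cite{DS}, and the use of the centralizer of $N$ follows \cite{Kostant}. What we add is the observation that the criterion settles Theorem~\ref{main}, together with short verifications of its hypothesis and of the scalar equations.

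Part I contains the criterion and a rule for reading off the scalar equation from a system. Part II treats the five groups in turn. We quote only textbook facts on Picard--Vessiot fields, Lie algebras and algebraic groups.

\section*{PART I\\ The Generation Criterion}

\section{A criterion for the differential Galois group}\label{sec1}
A differential field $\mathcal E\supset F$ is a Picard--Vessiot field for $\by'=A\by$ if and only if its field of constants is $C$ and it is generated over $F$ by the entries of an invertible matrix $X$ with $X'=AX$ \cite[Proposition 1.22]{PS}. The Galois group is the group of differential $F$-automorphisms of $\mathcal E$.

\begin{proposition}\label{criterion}
Let $G\subset\mathrm{GL}_n$ be a connected linear algebraic group over $C$ whose Lie algebra $\g$ is generated by $N,B_1,\dots,B_l$. Then the Galois group of \eqref{system} over $F$ is $G(C)$.
\end{proposition}

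\begin{proof}
Let $K=C(G)$ and let $X\in G(K)$ be the matrix of coordinate functions. The right invariant vector field of $M\in\g$ is the $C$-derivation $D_M$ of $K$ with $D_M(X)=MX$. We have $[D_M,D_{M'}]=D_{[M',M]}$. Let $\mathcal E$ be the field of rational functions over $K$ in the variables $t_i^{(k)}$, and extend $D_M$ to $\mathcal E$ by letting it kill these variables. We give $\mathcal E$ the derivation
\[
f'=D_Nf+\sum_{i}t_iD_{B_i}f+\sum_{i,k}t_i^{(k+1)}\frac{\partial f}{\partial t_i^{(k)}} .
\]
It extends the derivation of $F$. Moreover $X'=AX$ and $\mathcal E=F(X)$.

Let $f\in\mathcal E$ satisfy $f'=0$. If $f\notin K$, take the least $k\ge 0$ such that $f$ lies in $K_k=K(t_i^{(j)}\mid 1\le i\le l,\ j\le k)$. Then $\partial f/\partial t_i^{(k)}\ne0$ for some $i$, and
\[
0=f'\in K_k+\sum_i t_i^{(k+1)}\frac{\partial f}{\partial t_i^{(k)}} .
\]
This is impossible, because the $t_i^{(k+1)}$ are algebraically independent over $K_k$. So $f\in K$, and the equation $f'=0$ reads $D_Nf+\sum_it_iD_{B_i}f=0$. Comparing coefficients gives $D_Nf=D_{B_1}f=\dots=D_{B_l}f=0$. The $M\in\g$ with $D_Mf=0$ form a Lie subalgebra, which must then be $\g$. The fields $D_M$ span every tangent space of $G$, so $df=0$ and $f\in C$. Hence $\mathcal E$ is a Picard--Vessiot field for \eqref{system}.

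A differential $F$-automorphism of $\mathcal E$ sends $X$ to $Xg$ with $g\in\mathrm{GL}_n(C)$. Since $X$ and its image both lie in $G(\mathcal E)$, we have $g\in G(C)$. Conversely, right translation by $g\in G(C)$ commutes with every $D_M$. So it defines a differential $F$-automorphism of $\mathcal E$ with $X\mapsto Xg$.
\end{proof}

The next lemma reduces the hypothesis to linear algebra.

\begin{lemma}[Generation Lemma]\label{generation}
Let $\g\subset\mathfrak{gl}_n(C)$ be semisimple and let $N,B_1,\dots,B_l\in\g$ with $N$ nilpotent. Suppose that $Z=0$ is the only element of $\g$ with
\[
[N,Z]=0\quad\text{and}\quad\tr(B_1Z)=\dots=\tr(B_lZ)=0 .
\]
Then $N,B_1,\dots,B_l$ generate $\g$.
\end{lemma}

\begin{proof}
The trace form on $\g$ is invariant and nondegenerate \cite[\S6.2]{Hum}. Let $\mathfrak s$ be the subalgebra generated by the given matrices. Its orthogonal complement $\mathfrak s^\perp\subset\g$ is stable under the nilpotent map $\ad N$. By hypothesis $\ad N$ is injective on $\mathfrak s^\perp$. Hence $\mathfrak s^\perp=0$ and $\mathfrak s=\g$.
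\end{proof}

\section{From systems to scalar equations}\label{sec2}
From now on rows and columns are numbered starting from $0$, and $y=y_0$ denotes the top coordinate of $\by$.

\begin{definition}
Let $L$ be a monic linear differential operator over $F$ whose order is the size of $A$. We say that $A$ \emph{leads to} $L$ if, for every solution of $\by'=A\by$ in a differential extension field, $L(y)=0$ and all coordinates of $\by$ are $F$-linear combinations of $y,y',y'',\dots$
\end{definition}

\begin{lemma}\label{same}
If $A$ leads to $L$, then $\by'=A\by$ and $L(y)=0$ have the same Galois group.
\end{lemma}

\begin{proof}
Let $F(X)$ be a Picard--Vessiot field for the system. The entries of the top row of $X$ solve $L(y)=0$ and generate $F(X)$ as a differential field over $F$. They are linearly independent over $C$: if $c$ is a constant vector and the solution $Xc$ has top coordinate zero, then $Xc=0$ and so $c=0$. Thus $F(X)$ is also a Picard--Vessiot field for $L(y)=0$.
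\end{proof}

Let $E_{ab}$, $0\le a,b\le n-1$, be the matrix units, and put
\[
N=E_{01}+E_{12}+\dots+E_{n-2,n-1},\qquad T_{jk}=E_{n-1-j,k}.
\]
Consider equations $y_a'=y_{a+1}+r_a$ for $0\le a\le n-1$, where $y_n=0$. Successive substitution gives
\begin{equation}\label{eliminate}
y_a=y^{(a)}-\sum_{b<a}r_b^{(a-1-b)},\qquad\text{and for $a=n$}\qquad y^{(n)}=\sum_{j=0}^{n-1}r_{n-1-j}^{(j)} .
\end{equation}
So a summand $tT_{jk}$ of $A-N$ contributes $(ty_k)^{(j)}$ to the right side of the last equation.

\begin{lemma}\label{scalar}
Let $0\le m<n$ and $A=N+\sum b_{jk}T_{jk}$ with $b_{jk}\in F$, the sum being over $k\le m\le n-1-j$. Then $A$ leads to $L(y)=y^{(n)}-\sum(b_{jk}y^{(k)})^{(j)}$.
\end{lemma}

\begin{proof}
We have $r_a=0$ for $a<m$, so $y_k=y^{(k)}$ for $k\le m$. The $r_a$ involve only these coordinates, and the claim follows from \eqref{eliminate}.
\end{proof}

\section*{PART II\\ The equations for the five groups}
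By Proposition~\ref{criterion} and Lemma~\ref{same}, it remains to find in each case $B_1,\dots,B_l\in\g$ which generate $\g$ together with $N$ and for which $A=N+\sum t_iB_i$ leads to $L$.

Since $N$ is a single Jordan block, the matrices commuting with it are the polynomials $Z=\sum_{d=0}^{n-1}c_dN^d$. For these,
\begin{equation}\label{trace}
\tr(T_{jk}Z)=c_{n-1-j-k}\qquad(j+k\le n-1).
\end{equation}
The matrix $J=\sum_a(-1)^aE_{a,n-1-a}$ is alternating for even $n$ and symmetric for odd $n$. The adjoint $M^\dagger=J^{-1}M^{\top}J$ satisfies
\[
E_{ab}^\dagger=(-1)^{a+b}E_{n-1-b,n-1-a},\qquad T_{jk}^\dagger=(-1)^{n-1+j+k}T_{kj},\qquad N^\dagger=-N .
\]
The Lie algebra $\g_J=\{M\mid M^\dagger=-M\}$ is that of $\mathrm{SP}_n$ for even $n$ and that of $\mathrm{SO}_n$ for odd $n$. It contains $N$. It also contains the matrices $T_{kk}$ if $n$ is even, and the matrices $T_{k+1,k}+T_{k,k+1}$ if $n$ is odd. A polynomial $\sum c_dN^d$ lies in $\g_J$ exactly when $c_d=0$ for all even $d$.

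\section{The equation with group $\mathrm{SL}_{l+1}(C)$}
\begin{proof}[Proof of Theorem~\ref{main}(1)]
Take $n=l+1$ and $B_i=T_{0,i-1}\in\mathfrak{sl}_n$. By Lemma~\ref{scalar} with $m=l$, the matrix $A$ leads to $L$. An element of $\mathfrak{sl}_n$ commuting with $N$ has the form $Z=\sum_{d=1}^lc_dN^d$, and $\tr(B_iZ)=c_{l+1-i}$ by \eqref{trace}. These traces vanish only for $Z=0$, so the Generation Lemma applies.
\end{proof}

\section{The equation with group $\mathrm{SP}_{2l}(C)$}
\begin{proof}[Proof of Theorem~\ref{main}(2)]
Take $n=2l$ and $B_i=(-1)^{i-1}T_{l-i,l-i}\in\g_J$. By Lemma~\ref{scalar} with $m=l$, the matrix $A$ leads to $L$. An element of $\g_J$ commuting with $N$ has the form $Z=\sum_{i=1}^lc_{2i-1}N^{2i-1}$, and $\tr(B_iZ)=(-1)^{i-1}c_{2i-1}$. So the Generation Lemma applies.
\end{proof}

\section{The equation with group $\mathrm{SO}_{2l+1}(C)$}
\begin{proof}[Proof of Theorem~\ref{main}(3)]
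Take $n=2l+1$ and
\[
B_i=(-1)^{i-1}(T_{l-i,l+1-i}+T_{l+1-i,l-i})\in\g_J .
\]
By Lemma~\ref{scalar} with $m=l$, the matrix $A$ leads to $L$. An element of $\g_J$ commuting with $N$ again has the form $Z=\sum_{i=1}^lc_{2i-1}N^{2i-1}$, and $\tr(B_iZ)=2(-1)^{i-1}c_{2i-1}$. So the Generation Lemma applies.
\end{proof}

\section{The equation with group $\mathrm{SO}_{2l}(C)$}
Let $l\ge3$ and $n=2l-1$. We add one more coordinate, with index $*$, and border $N$ and the $T_{jk}$ with zeros. Let $G\cong\mathrm{SO}_{2l}$ be the special orthogonal group of the symmetric matrix $\diag(J,(-1)^l)$. The adjoint $\dagger$ for this form is the previous one on the $n\times n$ block, and $E_{*k}^\dagger=(-1)^{l+k}E_{n-1-k,*}$. With $M_k=E_{l-1,k}+E_{*k}$, the Lie algebra $\g$ therefore contains
\[
U_k=M_k-M_k^\dagger=E_{l-1,k}+E_{*k}+(-1)^{l+k}(E_{n-1-k,l-1}-E_{n-1-k,*}).
\]
We take
\[
B_1=U_0,\qquad B_2=U_{l-2},\qquad B_i=2(-1)^i(T_{l+1-i,l-i}+T_{l-i,l+1-i})\quad(3\le i\le l).
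\]

\begin{lemma}\label{Dgen}
The matrices $N,B_1,\dots,B_l$ generate $\g$.
\end{lemma}

\begin{proof}
An element $Z\in\g$ is determined by its $n\times n$ block $Z_0\in\g_J$ and the column $p=(Z_{a*})_{0\le a<n}$. If $[N,Z]=0$, then $Z_0$ commutes with $N$ and $Np=0$. Thus $Z_0=\sum c_dN^d$, where only $c_1,c_3,\dots,c_{2l-3}$ can be nonzero, and $p=(c,0,\dots,0)^\top$. From $Z^\dagger=-Z$ we get $\tr(U_kZ)=2\tr(M_kZ)=2(Z_{k,l-1}+Z_{k*})$. Using $l-2>0$ and \eqref{trace}, we find
\[
\tr(B_1Z)=2(c_{l-1}+c),\quad\tr(B_2Z)=2c_1,\quad\tr(B_iZ)=4(-1)^ic_{2i-3}\quad(i\ge3).
\]
These vanish only for $Z=0$, so the Generation Lemma applies.
\end{proof}

\begin{lemma}\label{Deq}
The matrix $A$ leads to the operator $L$ of Theorem~\ref{main}(4).
\end{lemma}

\begin{proof}
The rows $0,\dots,l-2$ of $A-N$ vanish, so $y_k=y^{(k)}$ for $k\le l-1$. Row $*$ reads $y_*'=t_1y+t_2y^{(l-2)}$. Hence $w=y^{(l-1)}-y_*$ satisfies $w'=z_1$. Applying \eqref{eliminate} to the rows $0,\dots,n-1$ gives
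\begin{align*}
y^{(2l-1)}={}&(t_1y+t_2y^{(l-2)})^{(l-1)}+(-1)^lt_1w+(t_2w)^{(l-2)}\\
&+2\sum_{i=3}^l(-1)^i\bigl((t_iy^{(l-i)})^{(l+1-i)}+(t_iy^{(l+1-i)})^{(l-i)}\bigr).
\end{align*}
By the product rule and telescoping,
\[
(t_2w)^{(l-2)}=t_2^{(l-2)}w+\sum_{i=0}^{l-3}(t_2^{(l-3-i)}w')^{(i)} .
\]
So the preceding equation says that $P=qw$. Differentiating, we obtain $P'=qz_1+z_2$. The formulas in Theorem~\ref{main}(4) show that $L(y)=P'-qz_1-z_2$, so $L(y)=0$.

Finally, $y_*=y^{(l-1)}-P/q$ is an $F$-linear combination of derivatives of $y$. The $r_a$ involve only $y_0,\dots,y_{l-1}$ and $y_*$, so by \eqref{eliminate} the same holds for all coordinates.
\end{proof}

Lemmas~\ref{Dgen} and~\ref{Deq} prove Theorem~\ref{main}(4).

\section{The equation with group $\mathrm{G}_2(C)$}
Let $n=7$. We use the usual generators of the seven-dimensional representation, all of which lie in $\g_J$:
\begin{align*}
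e_1&=E_{01}+E_{23}+E_{34}+E_{56},& e_2&=E_{12}+E_{45},\\
f_1&=E_{10}+2E_{32}+2E_{43}+E_{65},& f_2&=E_{21}+E_{54},\\
h_1&=\diag(1,-1,2,0,-2,1,-1),& h_2&=\diag(0,1,-1,0,1,-1,0).
\end{align*}
Multiplying out gives
\[
[e_i,f_j]=\delta_{ij}h_i,\quad[h_i,e_j]=a_{ij}e_j,\quad[h_i,f_j]=-a_{ij}f_j,\qquad(a_{ij})=\begin{pmatrix}2&-3\\-1&2\end{pmatrix}.
\]
For $i\ne j$, the elements $e_j$ and $f_j$ are thus lowest and highest weight vectors for the $\mathfrak{sl}_2$-triple $(e_i,h_i,f_i)$ acting on $\mathfrak{gl}_7$. Hence $(\ad e_i)^{1-a_{ij}}e_j=(\ad f_i)^{1-a_{ij}}f_j=0$. By Serre's theorem \cite[\S18.3]{Hum}, these relations and $[h_1,h_2]=0$ present the simple Lie algebra of type $G_2$. So the six matrices generate a copy $\g\subset\g_J$ of it. A perfect linear Lie algebra is algebraic \cite[Corollary 7.9]{Borel}, so $\g$ is the Lie algebra of a connected group $G\cong\mathrm G_2$. We have $N=e_1+e_2$, and we take
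\[
B_1=f_2=T_{41}+T_{14},\qquad B_2=2(E_{50}+E_{61})=2(T_{10}+T_{01}).
\]

\begin{lemma}\label{Ggen}
The matrices $N,B_1,B_2$ lie in $\g$ and generate it.
\end{lemma}

\begin{proof}
The lowest root has height $-5$. A root vector for it is a commutator of five of the $f_i$, so it is a combination of $E_{50}$ and $E_{61}$. As it lies in $\g_J$, it is a nonzero multiple of $B_2$. Thus $B_2$ is a lowest weight vector of the adjoint representation.

The subalgebra generated by $N$ and $B_1$ contains $[N,B_1]=h_2$ and $[h_2,N]=2e_2-e_1$, hence $e_1$ and $e_2$. Since the adjoint representation is irreducible, $B_2$ and its repeated brackets with $e_1$ and $e_2$ span $\g$.
\end{proof}

\begin{lemma}\label{Geq}
The matrix $A$ leads to the operator $L$ of Theorem~\ref{main}(5).
\end{lemma}

\begin{proof}
The nonzero $r_a$ are $r_2=t_1y_1$, $r_5=t_1y_4+2t_2y$ and $r_6=2t_2y_1$. By \eqref{eliminate} we have $y_1=y'$ and $y_4=y^{(4)}-(t_1y')'$, so all coordinates are $F$-linear combinations of derivatives of $y$. Moreover
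\[
y^{(7)}=(t_1y')^{(4)}+(t_1y_4)'+2(t_2y)'+2t_2y'.
\]
Substituting for $y_4$ gives $L(y)=0$.
\end{proof}

Lemmas~\ref{Ggen} and~\ref{Geq} prove part (5), which completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{Borel}
A.~Borel.
\newblock {\em Linear algebraic groups}, second edition.
\newblock Graduate Texts in Mathematics 126. Springer, 1991.

\bibitem{DS}
V.~G. Drinfeld and V.~V. Sokolov.
\newblock Lie algebras and equations of Korteweg--de Vries type.
\newblock {\em J. Soviet Math.}, 30:1975--2036, 1985.

\bibitem{FR}
M.~Fliess and C.~Reutenauer.
\newblock Th\'eorie de Picard--Vessiot des syst\`emes r\'eguliers (ou bilin\'eaires).
\newblock In {\em Outils et mod\`eles math\'ematiques pour l'automatique, l'analyse de syst\`emes et le traitement du signal}, vol.~3. CNRS, Paris, 1983.

\bibitem{Hum}
J.~E. Humphreys.
\newblock {\em Introduction to Lie algebras and representation theory}.
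\newblock Graduate Texts in Mathematics 9. Springer, 1978.

\bibitem{Juan}
L.~Juan.
\newblock Pure Picard--Vessiot extensions with generic properties.
\newblock {\em Proc. Amer. Math. Soc.}, 132(9):2549--2556, 2004.

\bibitem{Kostant}
B.~Kostant.
\newblock Lie group representations on polynomial rings.
\newblock {\em Amer. J. Math.}, 85:327--404, 1963.

\bibitem{MS}
C.~Mitschi and M.~F. Singer.
\newblock Connected linear groups as differential Galois groups.
\newblock {\em J. Algebra}, 184(1):333--361, 1996.

\bibitem{PS}
M.~van der Put and M.~F. Singer.
\newblock {\em Galois theory of linear differential equations}.
\newblock Grundlehren der mathematischen Wissenschaften 328. Springer, 2003.

\bibitem{RS}
D.~Robertz and M.~Seiss.
\newblock Normal forms in differential Galois theory for the classical groups.
\newblock arXiv:2204.06494, 2022.

\bibitem{Seiss}
M.~Seiss.
\newblock Root parametrized differential equations for the classical groups.
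\newblock arXiv:1609.05535, 2016.

\bibitem{Seiss2}
M.~Seiss.
\newblock On general extension fields for the classical groups in differential Galois theory.
\newblock arXiv:2008.12081, 2020.

\end{thebibliography}

\end{document}
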